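# Steenrod operations on de Rham cohomology: the Hodge and conjugate filtrations, and torsion primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scavia showed that on the de Rham cohomology of a smooth quotient stack in characteristic $p$, the negative Steenrod operations vanish and $P^0$ factors through $H^*(X,\mathcal O)$. We extend this to every operation and every smooth algebraic stack: $P^i$ factors through a map $H^*(X,\Omega^{\le i})\to H^*(X,\tau_{\le pi}\Omega)$, and both truncations are optimal. We deduce that, for a connected reductive group $G$, the operations on $H^*_{\rm dR}(BG)$ are nontrivial if and only if $p$ is a torsion prime for $G$.

## 1. Introduction

Let $k$ be a field of characteristic $p>0$ and $X$ a smooth algebraic stack over $k$. Write $\Omega$ for the de Rham complex, $F^a=\Omega^{\ge a}$ for the Hodge filtration, $\mathrm{gr}^a=\Omega^a[-a]$, and $\tau_{\le b}$ for canonical truncation. Let $F^aH^n_{\rm dR}$ and $C_bH^n_{\rm dR}$ be the images of $H^n(X,F^a)$ and $H^n(X,\tau_{\le b}\Omega)$ in $H^n_{\rm dR}(X/k)$. Thus $C_\bullet$ is the conjugate filtration.

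We study the operations $\beta^\epsilon P^i$ ($i\in\mathbb Z$, $\epsilon\in\{0,1\}$) of degree $2i(p-1)+\epsilon$ constructed by Scavia [Sc], with May's normalization [M]. Here $\beta P^i$ is a single symbol. **For $p=2$ we write $P^i=\mathrm{Sq}^{2i}$ and $\beta P^i=\mathrm{Sq}^{2i+1}$.** As in [Sc], the operations are called *trivial* if the total Steenrod power (the total square if $p=2$) of each homogeneous class $x$ is $x^p$.

### Previous results

Scavia [Sc, Theorems 1.4(iv) and 1.5] proved the following.

* Let $X=[Y/G]$, with $Y$ smooth quasi-projective and $G$ linear algebraic. Then $P^i=0$ for $i<0$ (for $p=2$, all negative squares vanish), and $P^0$ factors through the Frobenius of $H^*(X,\mathcal O)$. General smooth stacks are left open in [Sc, §6].
* For split reductive $G$ over $\mathbb F_p$, the operations on $H^*_{\rm dR}(BG)$ are trivial if $p$ is not a torsion prime. For $p=2$ they are nontrivial for $\mathrm O_n$, and for $\mathrm{SO}_n$ with $n\geq3$.

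Petrov later described the operations of degrees $0$ and $1$ on any cosimplicial commutative algebra [P1]. He also proved that the Hodge–de Rham spectral sequence of $BG$ degenerates for reductive $G$ [P2].

Carmeli and Feng [CF], using work of Bachmann and Hopkins, compared the $E_\infty$ and motivic-type operations on syntomic cohomology. The two versions of $P^i$ agree in weight $i$. This is a syntomic counterpart of the threshold in Theorem A(1) below, but it concerns syntomic classes and not arbitrary de Rham classes.

At torsion primes, $H^*_{\rm dR}(BG)$ has been computed for particular groups by Totaro [T], Primozic [Pr] and Kubrak–Scavia [KS].

### New results

Since the Hodge filtration is multiplicative, $\beta^\epsilon P^i$ is also defined as a map $H^*(X,F^a)\to H^*(X,F^{pa})$ and as a map $H^*(X,\mathrm{gr}^a)\to H^*(X,\mathrm{gr}^{pa})$.

**Theorem A.** *Let $X$ be any smooth algebraic stack over $k$. Let $a\ge0$, $i\in\mathbb Z$, $\epsilon\in\{0,1\}$ and $m=2i(p-1)+\epsilon$.*

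1. *If $i<a$, then $\beta^\epsilon P^i:H^n(X,F^a)\to H^{n+m}(X,F^{pa})$ is zero.*
2. *If $i\ge a$, this map factors, naturally in $X$, as*
$$H^n(X,F^a)\to H^n(X,F^a/F^{i+1})\to H^{n+m}(X,\tau_{\le pi+\epsilon}F^{pa})\to H^{n+m}(X,F^{pa}),$$
*where the outer maps are the canonical ones.*
3. *If $i=a$, the middle map lifts the operation $\beta^\epsilon P^a:H^n(X,\mathrm{gr}^a)\to H^{n+m}(X,\mathrm{gr}^{pa})$.*

The case $a=0$, $i\le 0$ gives [Sc, Theorem 1.4(iv)] for all smooth stacks. The main new content is the case $i>0$.

For every $i\geq 0$, both truncations in the factorization of $P^i$ are optimal. Indeed, let $h$ be the hyperplane class of $\mathbb P^{pi}$. Then $h^i\in F^iH^{2i}_{\rm dR}$ and $P^i(h^i)=h^{pi}\neq0$, while $C_{pi-1}H^{2pi}_{\rm dR}=0$.

**Corollary 1.** *Let $X$ be a smooth algebraic stack and $i\geq 0$.*

1. *The operation $\beta^\epsilon P^i$ kills $F^{i+1}H^*_{\rm dR}$ and has image in $C_{pi+\epsilon}H^*_{\rm dR}$. In particular, for $x\in H^{2i}_{\rm dR}$ we have $x^p\in C_{pi}$, and $x^p=0$ if $x\in F^{i+1}$.*
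2. *For every $x\in H^i(X,\Omega^i)$, the class $x^p$ lifts to $H^{pi}(X,\Omega^{pi}_{\rm closed})$. It is therefore a permanent cycle in the Hodge–de Rham spectral sequence.*
3. *If $H^b(X,\Omega^a)=0$ whenever $b>a$, the operations on $H^*_{\rm dR}(X)$ are trivial.*

For $y\in F^aH^{2a+j}_{\rm dR}$, the first operation that can be nonzero is $P^a$. We iterate it:
$$y_0=y,\qquad y_{r+1}=P^{p^ra}(y_r),\qquad\text{so that}\quad y_r\in F^{p^ra}H^{2p^ra+j}_{\rm dR}.$$

**Theorem B.** *For a connected reductive group $G$ over $k$, the following are equivalent.*

1. *$p$ is a torsion prime for $G$.*
2. *The Steenrod operations on $H^*_{\rm dR}(BG/k)$ are nontrivial.*
3. *For every $j\ge1$ there are $a\geq 0$ and $y\in F^aH^{2a+j}_{\rm dR}(BG/k)$ with $y_r\ne0$ for all $r$.*

This proves the converse of Scavia's triviality theorem, for all groups and all primes. It follows from a more precise statement.

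Suppose $k$ is algebraically closed. Let $\mathfrak t\subset\mathfrak g$ be the Lie algebra of a maximal torus. For $\xi\in\mathfrak t$, let $G_\xi$ be its centralizer and $\pi_\xi=\pi_0(G_\xi)$. By Petrov's degeneration theorem [P2] and Totaro's formula [T, Corollary 2.2],
$$\mathrm{gr}_F^aH^{2a+j}_{\rm dR}(BG)=H^{2a+j}(BG,\mathrm{gr}^a)=H^j(G,S^a\mathfrak g^*).\tag{1}$$
Restricting to $G_\xi$ and evaluating polynomials at $\xi$ gives
$$e_\xi:\mathrm{gr}_F^aH^{2a+j}_{\rm dR}(BG)\to H^j(G_\xi,k)=H^j(\pi_\xi,k).$$
We equip $H^*(\pi_\xi,k)$ with the topological Steenrod operations, extended Frobenius-semilinearly from $\mathbb F_p$.

**Theorem C.** *Let $G$ be connected reductive over an algebraically closed field $k$.*

1. *Each $e_\xi:\mathrm{gr}_FH^*_{\rm dR}(BG)\to H^*(\pi_\xi,k)$ is a surjective algebra homomorphism. On $\mathrm{gr}^a_F$ it satisfies $e_\xi\circ\beta^\epsilon P^{a+i}=\beta^\epsilon P^i\circ e_\xi$.*
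2. *For $y\in F^aH^{2a+j}_{\rm dR}(BG)$, we have $y_r=0$ for large $r$ if and only if $e_\xi(y)=0$ for all $\xi\in\mathfrak t$.*

To my knowledge, Theorem A for $i>0$, the implications (1)⇒(2) and (1)⇒(3) of Theorem B, and Theorem C are new.

To prove Theorem A, we realize the operations as maps of spectra. We then show that every natural map of spectra $\mathrm{gr}^a\to\mathrm{gr}^b[m]$ with $m<2(b-a)-1$ is null. The factorization follows by obstruction theory.

## 2. Steenrod operations as maps of spectra

We regard complexes as spectra by forgetting their linear structure, and write $H^n=\pi_{-n}$. For functors $E,E'$ from a small category to spectra, let $\mathrm{map}(E,E')$ be the mapping spectrum and put $\mathrm{Ext}^m(E,E')=H^m\mathrm{map}(E,E')$.

We write $\mathrm{map}(E,E')\ge c$ if $\mathrm{Ext}^m(E,E')=0$ for all $m<c$. This condition on a spectrum is preserved by extensions and limits. If $E$ has cohomology in degrees $\le u$ and $E'$ in degrees $\ge v$, then
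$$\mathrm{map}(E,E')\ge v-u.\tag{2}$$

For $V$ in the derived $\infty$-category of $\mathbb F_p$, put $\mathbb D(V)=(V^{\otimes p})_{h\mathbb Z/p}$. A map $\mathbb D(V)\to V'$ defines operations $D_s:H^q(V)\to H^{pq-s}(V')$. Namely, $D_s(x)$ is the image of $e_s\otimes x^{\otimes p}$, where $e_s$ is the standard generator of $H_s(\mathbb Z/p,\mathbb F_p)$, and $D_s=0$ for $s<0$. By definition [M], on $H^q$ we have
$$\beta^\epsilon P^i=(-1)^i\nu(-q)\,D_{(q-2i)(p-1)-\epsilon}.\tag{3}$$
Here $\nu(2l+\delta)=(-1)^l\big((\tfrac{p-1}2)!\big)^\delta$ for $\delta\in\{0,1\}$ if $p$ is odd, and $\nu=1$ if $p=2$.

The next lemma is a standard consequence of the Tate diagonal; compare [L, §2.2] and [NS, §§III.1, IV.1].

**Lemma 2.** *For each $m\in\mathbb Z$ there is a natural map of spectra $V\to\mathbb D(V)[m]$ sending $x\in H^q(V)$ to $c_{q,m}\,e_{q(p-1)-m}\otimes x^{\otimes p}$, with $c_{q,m}\in\mathbb F_p^\times$ independent of $V$ and $x$.*

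*Proof.* The functor $\mathbb T(V)=(V^{\otimes p})^{t\mathbb Z/p}$ is exact [L, §2.2]. The forgetful functor to spectra is corepresented by $\mathbb F_p$. By the stable Yoneda lemma, a generator of $H^{m-1}\mathbb T(\mathbb F_p)\cong\mathbb F_p$ therefore defines a natural map $V\to \mathbb T(V)[m-1]$. Compose it with the boundary map $\mathbb T(V)[m-1]\to\mathbb D(V)[m]$ of the norm sequence.

By naturality it suffices to check the formula on the generator of $V=\mathbb F_p[-q]$. By exactness, the first map sends it to a generator of $H^{q+m-1}\mathbb T(V)$. For this $V$ the norm is zero on cohomology, so the boundary map is surjective on cohomology. Finally, $H^{q+m}\mathbb D(V)$ is spanned by $e_{q(p-1)-m}\otimes x^{\otimes p}$. ∎

Let $\mathcal S$ be the category of smooth $k$-algebras. For a presheaf of complexes $E$ on smooth affine $k$-schemes mapping to $X$, put
$$R\Gamma(X,E)=\lim_{\operatorname{Spec}A\to X,\ A\in\mathcal S}E(A).$$
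We apply this to bounded below complexes whose terms are quasi-coherent on each smooth scheme, or on its Frobenius twist. For these it is the usual étale hypercohomology. Indeed, the terms are acyclic on affines, and both sides are computed by a smooth hypercover of $X$ by disjoint unions of smooth affine schemes.

A $\mathbb Z/p$-invariant chain map $\mu:E^{\otimes p}\to E'$, with tensor product over $\mathbb F_p$, gives
$$\mathbb D(R\Gamma(X,E))\to\lim\mathbb D(E(A))\to R\Gamma(X,E'),$$
and hence operations (3). For $E=E'=\Omega$ these are Scavia's operations: his structure map [Sc, §2.3] is by construction a chain-level representative of the equivariant map
$$R\Gamma(X,\Omega)^{\otimes p}\to R\Gamma(X,\Omega^{\otimes p})\to R\Gamma(X,\Omega).$$
The pairs $(F^a,F^{pa})$ and $(\mathrm{gr}^a,\mathrm{gr}^{pa})$ give the other operations in Theorem A.

Applying Lemma 2 objectwise and then applying $\mu$ gives a map of presheaves of spectra
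$$\theta_m:E\to E'[m],$$
functorial in $(E,E',\mu)$. The map of Lemma 2 is natural for the projections $R\Gamma(X,E)\to E(A)$. Hence:

> $(*)$ For $m=2i(p-1)+\epsilon$, the map $\theta_m$ induces $\beta^\epsilon P^i$ on $H^q(X,E)$, up to a unit of $\mathbb F_p$ depending only on $q$ and $m$.

## 3. A vanishing theorem

**Theorem 3.** *Let $a,b\geq 0$ and let $N$ be a $k$-vector space. In the category of functors from $\mathcal S$ to spectra,*
$$\mathrm{map}(\Omega^a,\Omega^b\otimes_kN)\ge b-a-1.$$
*Equivalently, $\mathrm{map}(\mathrm{gr}^a,\mathrm{gr}^b\otimes_kN)\ge2(b-a)-1$.*

The de Rham differential shows that the "$-1$" cannot be dropped.

### 3.1. Functors of modules

Let $\mathcal P\subset\mathcal S$ be the full subcategory of polynomial algebras. Let $\mathcal M$ be the category of pairs $(A,M)$, with $A\in\mathcal P$ and $M$ a finite free $A$-module. A morphism is an algebra map together with a semilinear module map.

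For a functor $E$ from $\mathcal M$ to abelian groups, its $r$-th cross effect is the direct summand
$$\mathrm{cr}_rE(A;M_1,\dots,M_r)=\bigcap_{l=1}^r\ker\Big(E\big(A,\textstyle\bigoplus_tM_t\big)\to E\big(A,\bigoplus_{t\ne l}M_t\big)\Big).$$
We say $E$ has *degree $\le e$* if $\mathrm{cr}_rE=0$ for all $r>e$. For example, $\Lambda^a:(A,M)\mapsto\Lambda^a_AM$ has degree $\le a$.

**Lemma 4.** *If $E$ has degree $\le e$, where $e\geq 0$, then $\mathrm{map}_{\mathcal M}(E,\Lambda^b\otimes_kN)\ge b-e$.*

*Proof.* We first recall Pirashvili's vanishing argument [Pi]. Let $\mathcal M_r$ be the category of tuples $(A;M_1,\dots,M_r)$, with $r>e$. Let $H$ be a functor on $\mathcal M_r$ that vanishes whenever some $M_l=0$. The diagonal $\Delta:\mathcal M\to\mathcal M_r$ is left adjoint to the direct sum functor $\Sigma$. Therefore
$$\mathrm{map}(E,H\circ\Delta)=\mathrm{map}(E\circ\Sigma,H).$$

The $r$ commuting idempotents that kill one $M_l$ split $E\circ\Sigma$ into cross effects. Since $\mathrm{cr}_rE=0$, each summand has the form $E'\circ q$, where $q$ forgets some $M_l$. The functor $q$ has a left adjoint $z$, which inserts $M_l=0$. Thus $\mathrm{map}(E'\circ q,H)=\mathrm{map}(E',H\circ z)=0$. We conclude that
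$$\mathrm{map}(E,H\circ\Delta)=0.\tag{4}$$

For $b=0$ the lemma follows from (2). For $b\ge1$, take the weight $b$ part of the normalized bar complex computing $\mathrm{Tor}^{\mathrm{Sym}_AM}_*(A,A)=\Lambda^*M$. It gives a natural exact sequence
$$0\to\Lambda^bM\to B_b\to B_{b-1}\to\dots\to B_1\to0,$$
$$B_r=\bigoplus_{\lambda_1+\dots+\lambda_r=b,\ \lambda_l\ge1}S^{\lambda_1}M\otimes_A\dots\otimes_AS^{\lambda_r}M.$$
Tensor it with $N$. The term $B_r\otimes N$ lies in degree $b-r$ of this resolution. By (4), $\mathrm{map}(E,B_r\otimes N)=0$ for $r>e$. The remaining terms lie in degrees $\ge b-e$, so (2) finishes the proof. ∎

### 3.2. Differential forms on square-zero extensions

For a $k$-algebra $B$, write $L\Omega^a_B=L\Lambda^aL_{B/k}$. This functor is the left Kan extension of $\Omega^a$ from $\mathcal P$, and it agrees with $\Omega^a$ on smooth algebras. A complex is *$c$-connective* if $\pi_j=0$ for $j<c$.

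Let $V=V_1\oplus\dots\oplus V_r$ be a finite-dimensional vector space. Let $B=k\oplus V$ be the square-zero algebra, graded by $\mathbb N^r$ with $V_l$ in the $l$-th unit weight. For $w\in\mathbb N^r$, let $|w|$ be the sum of its entries and $s(w)$ the number of nonzero entries.

**Lemma 5.** *The weight $w$ part of $L\Omega^a_B$ is $(s(w)-a-1)$-connective.*

*Proof.* Call an $\mathbb N^r$-graded complex $E$ *good* if $E_w$ is $s(w)$-connective for all $w$. We have
$$(L\mathrm{Sym}^nE)_w=\bigoplus_{\sum n_u=n,\ \sum n_uu=w}\ \bigotimes_uL\mathrm{Sym}^{n_u}(E_u).\tag{5}$$
Positive symmetric powers preserve $c$-connectivity for $c\geq 0$, since a $c$-connective complex is represented by a simplicial vector space vanishing below degree $c$. Also $s(w)\le\sum_{n_u>0}s(u)$. So symmetric powers of good complexes are good.

We claim that $L_{k/B}$ is good, using Quillen's augmentation filtration [Q1]. Resolve $k$ by a simplicial polynomial $B$-algebra $P$ on homogeneous variables of nonzero weight. Let $J$ be the augmentation ideal of $Q=P\otimes_Bk$. Then
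$$J/J^2=L_{k/B},\qquad J^n/J^{n+1}=\mathrm{Sym}^n(J/J^2),\qquad\pi_nQ=\mathrm{Tor}_n^B(k,k)=V^{\otimes n}.$$

We induct on $|w|$. The weight zero part of $J$ vanishes. For $w\ne0$ there is an exact sequence
$$0\to(J^2)_w\to Q_w\to(J/J^2)_w\to0.$$
The middle term is $|w|$-connective, hence $s(w)$-connective. The left term has a finite filtration with quotients $\mathrm{Sym}^n(J/J^2)_w$ for $2\le n\le|w|$. In (5) these involve only weights $u$ with $|u|<|w|$, so they are $s(w)$-connective by induction. The right term is the cofiber, so it is $s(w)$-connective. This proves the claim.

By transitivity, $L_{k/B}=(L_{B/k}\otimes^L_Bk)[1]$. Décalage [I, I.4.3.2.1] then gives
$$(L\Omega^a_B\otimes^L_Bk)[a]\simeq L\mathrm{Sym}^aL_{k/B}=:E,$$
and $E$ is good. The sequence of $B$-modules $0\to V\to B\to k\to0$ gives a fiber sequence $E\otimes_kV\to L\Omega^a_B[a]\to E$. Adding a weight of $V$ increases $s$ by at most one. So $(L\Omega^a_B[a])_w$ is $(s(w)-1)$-connective. ∎

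### 3.3. Proof of Theorem 3

The functor $\Omega^a$ on $\mathcal S$ is left Kan extended from $\mathcal P$, so maps out of it can be computed on $\mathcal P$. Let $\iota:\mathcal P\to\mathcal M$ send $A$ to $(A,\Omega^1_A)$. Then $\Omega^b=\Lambda^b\circ\iota$.

A morphism $\iota(P)\to(A,M)$ is the same as an algebra map from $P$ to the square-zero extension $A\oplus M$. The left Kan extension of $\Omega^a$ along $\iota$ is therefore $E(A,M)=L\Omega^a_{A\oplus M}$, and
$$\mathrm{map}_{\mathcal P}(\Omega^a,\Omega^b\otimes N)=\mathrm{map}_{\mathcal M}(E,\Lambda^b\otimes N).$$

We claim that $\pi_jE$ has degree $\le j+a+1$. This can be checked on objects. Write $M_l=A\otimes_kV_l$, so that $A\oplus\bigoplus_l M_l=A\otimes_kB$ with $B$ as in Lemma 5. By the Künneth formula,
$$E\big(A,\textstyle\bigoplus_l M_l\big)=\bigoplus_{c\le a}\Omega_A^{a-c}\otimes_kL\Omega^c_B.$$
Killing $M_l$ projects onto the weights with $w_l=0$. So $\mathrm{cr}_r\pi_jE$ is the part with $s(w)=r$. By Lemma 5 it vanishes if $j<r-a-1$, which proves the claim.

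Lemma 4 now gives
$$\mathrm{map}\big((\pi_jE)[j],\Lambda^b\otimes N\big)\ge j+b-(j+a+1)=b-a-1.$$
The functor $E$ is connective. By (2), only finitely many of its Postnikov layers contribute to a given $\mathrm{Ext}^m$. The theorem follows. ∎

## 4. Proof of Theorem A

We work with functors from $\mathcal S$ to spectra.

**Proposition 6.** *If $a\ge0$ and $m<2a(p-1)$, then $\theta_m:F^a\to F^{pa}[m]$ is null-homotopic.*

*Proof.* We use the compatibility of $\theta_m$ with the whole filtration. Consider the towers
$$S=(F^c)_{c\ge a},\qquad T=(F^{pc})_{c\ge a}.$$
By functoriality, $\theta_m$ is a map of towers $S\to T[m]$. We show that this map is null.

For $b\ge pa$, let $T_b$ be the tower $(F^{\max(pc,b)})_{c\ge a}$. Then $T_{pa}=T$. Also $\lim_bT_b=0$, because the de Rham complex of each smooth algebra is bounded.

The tower $T_b/T_{b+1}$ equals $\mathrm{gr}^b$, with identity transition maps, at the indices $c\le\lfloor b/p\rfloor$, and is zero at larger indices. A map from $S$ to it is a map $F^a\to\mathrm{gr}^b$ with a null-homotopy on $F^{\lfloor b/p\rfloor+1}$. Thus
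$$\mathrm{map}(S,T_b/T_{b+1})=\mathrm{map}(F^a/F^{\lfloor b/p\rfloor+1},\mathrm{gr}^b).\tag{6}$$

This spectrum is a finite extension of the spectra $\mathrm{map}(\mathrm{gr}^c,\mathrm{gr}^b)$ with $a\le c\le b/p$. If $b>pa$, then $b-c\ge b(p-1)/p>a(p-1)$, so $b-c\ge a(p-1)+1$. By Theorem 3, (6) is then $\ge2a(p-1)+1$. Passing to the limit,
$$\mathrm{map}(S,T_{pa+1})\ge2a(p-1)+1.$$
Consequently the map
$$\mathrm{Ext}^m(S,T)\to\mathrm{Ext}^m(S,T/T_{pa+1})=\mathrm{Ext}^m(\mathrm{gr}^a,\mathrm{gr}^{pa})$$
is injective. By functoriality it sends our class to $\theta_m:\mathrm{gr}^a\to\mathrm{gr}^{pa}[m]$.

This last class can be computed on $\mathcal P$. There it is the pullback along $\iota$ of the map $\theta_m:\Lambda^a[-a]\to\Lambda^{pa}[-pa][m]$ defined on $\mathcal M$ by exterior multiplication. That map lies in $\mathrm{Ext}_{\mathcal M}^{m-a(p-1)}(\Lambda^a,\Lambda^{pa})$. This group is zero by Lemma 4, because $m-a(p-1)<pa-a$. ∎

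*Proof of Theorem A.* If $i<a$, then $m=2i(p-1)+\epsilon<2a(p-1)$. So part (1) follows from Proposition 6 and $(*)$.

Now let $a\le i$, and consider the commutative square
$$\begin{array}{ccc}F^{i+1}&\xrightarrow{\ \theta_m\ }&F^{p(i+1)}[m]\\ \downarrow&&\downarrow\\ F^a&\xrightarrow{\ \theta_m\ }&F^{pa}[m].\end{array}$$
By Proposition 6 we may choose a null-homotopy of the top map. It factors the bottom map through
$$\bar\theta:F^a/F^{i+1}\to F^{pa}[m].$$
The null-homotopy takes place in $F^{p(i+1)}$. Hence the composite of $\bar\theta$ with the projection to $(F^{pa}/F^{p(i+1)})[m]$ is the map induced on the vertical cofibers. In particular, for $a=i$, its further projection to $\mathrm{gr}^{pa}[m]$ is $\theta_m$ for the pair $(\mathrm{gr}^a,\mathrm{gr}^{pa})$.

Put $b=pi+\epsilon\ge pa$. The obstruction to lifting $\bar\theta$ to $(\tau_{\le b}F^{pa})[m]$ lies in
$$\mathrm{Ext}^m(F^a/F^{i+1},\ \Omega/\tau_{\le b}\Omega),\tag{7}$$
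because $F^{pa}/\tau_{\le b}F^{pa}=\Omega/\tau_{\le b}\Omega$.

By the Cartier isomorphism, the Postnikov layers of $\Omega/\tau_{\le b}\Omega$ are $\mathrm{gr}^d\otimes_{k,\mathrm{Fr}}k$ for $d>b$. By (2), only finitely many contribute to (7). The source is a finite extension of the $\mathrm{gr}^c$ with $c\le i$. For such $c$ and $d$,
$$2(d-c)-1\ \ge\ 2i(p-1)+2\epsilon+1\ >\ m.$$
So (7) vanishes by Theorem 3, and $\bar\theta$ lifts.

All choices were made on $\mathcal S$, independently of $X$. Applying $R\Gamma(X,-)$ and rescaling by the unit in $(*)$ proves (2) and (3). ∎

For $a=i=\epsilon=0$, the lift $\mathcal O\to\tau_{\le0}\Omega\subset\mathcal O$ is a map of discrete functors. By Lemma 2 it is a unit multiple of $f\mapsto f^p$. Since $P^0$ on $H^*(X,\mathcal O)$ is the Frobenius [Sc, §3.2], we recover Scavia's factorization.

*Proof of Corollary 1.* Part (1) is Theorem A(2) with $a=0$, together with $P^ix=x^p$ in degree $2i$. Part (2) is Theorem A(3), since $\tau_{\le pi}F^{pi}=\Omega^{pi}_{\rm closed}[-pi]$.

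Under the hypothesis of (3), $H^n_{\rm dR}=F^{\lceil n/2\rceil}H^n_{\rm dR}$. So $\beta^\epsilon P^i$ vanishes on $H^n_{\rm dR}$ for $2i<n$. It vanishes for $2i+\epsilon>n$ by formula (3). The only remaining operation is $P^{n/2}x=x^p$, for even $n$. ∎

## 5. Classifying stacks

### 5.1. The operations on Hodge cohomology

Let $G$ be a smooth affine $k$-group. A commutative $G$-algebra $A$ defines a sheaf of algebras on $BG$, so $H^*(G,A)$ carries Steenrod operations. Here $P^0$ is induced by the absolute Frobenius [Sc, §3.2]. We denote it by $\Phi$. Concretely, $\Phi$ comes from the Frobenius of the cosimplicial ring $A\otimes\mathcal O(G^\bullet)$.

**Proposition 7.** *Totaro's isomorphism $H^{2a+j}(BG,\mathrm{gr}^a)\cong H^j(G,S^a\mathfrak g^*)$ is multiplicative. It takes $\beta^\epsilon P^{a+i}$ to the operation $\beta^\epsilon P^i$ of $H^*(G,\mathcal O(\mathfrak g))$. In particular it takes $P^a$ to $\Phi$.*

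*Proof.* For a smooth scheme $U\to BG$ with torsor $E\to U$, put $\mathcal A(U)=\Gamma(E,\Omega^1_E)^G$. There is an exact sequence $0\to\Omega^1\to\mathcal A\to\mathfrak g^*\to0$.

Form the Koszul algebra $\mathcal K=\Lambda(\mathcal A)\otimes_{\mathcal O}\mathrm{Sym}(\mathfrak g^*)$, with $\mathcal A$ in degree $1$ and $\mathfrak g^*$ in degree $2$, both of weight $1$. Its differential is the $\mathcal O$-linear derivation extending $\mathcal A\to\mathfrak g^*$. We have inclusions of weight-graded commutative differential graded algebras
$$\bigoplus_a\mathrm{gr}^a\longrightarrow\mathcal K\longleftarrow\bigoplus_aS^a\mathfrak g^*[-2a].$$
The proof of [T, Theorem 2.1] shows that both induce isomorphisms on the cohomology of $BG$, and these define Totaro's isomorphism. Both commute with products and with the $D_s$.

An even shift does not change the $D_s$, since $(V[-2a])^{\otimes p}=V^{\otimes p}[-2pa]$ equivariantly and without signs. Finally, the substitution $(q,i)\mapsto(q+2a,i+a)$ changes neither the subscript nor the coefficient in (3). ∎

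Until §5.4, let $k$ be algebraically closed and $G$ connected reductive, with maximal torus $T$ and Weyl group $W$.

### 5.2. Centralizers

We use the following facts about $\xi\in\mathfrak t$, from [St, §3] and [B, §9].

* The orbit of $\xi$ is closed and isomorphic to $G/G_\xi$, and $\mathrm{Lie}\,G_\xi=\ker\mathrm{ad}\,\xi$.
* The group $G_\xi$ is generated by $T$, the root groups $U_\alpha$ with $d\alpha(\xi)=0$, and representatives of the $w\in W$ fixing $\xi$. Its identity component is reductive.
* All the $G_\xi$ are connected if and only if $p$ is not a torsion prime for $G$ [St, Theorem 3.14].

Since $H^{>0}(G_\xi^\circ,k)=0$ [J, II.4.13], inflation gives the identification $H^*(\pi_\xi,k)=H^*(G_\xi,k)$ used in §1.

The group $\pi_\xi$ is a $p$-group; we recall the argument. Let $s\in G_\xi$ be semisimple. Then $\xi$ lies in $\mathfrak g^s=\mathrm{Lie}\,Z_G(s)^\circ$, so it is tangent to a maximal torus $T'$ of $Z_G(s)^\circ$ [B, 9.1 and 11.8]. The element $s$ lies in a maximal torus of $Z_G(s)^\circ$ and is central there. Hence $s\in T'\subset G_\xi^\circ$. So every element of $\pi_\xi$ is the image of a unipotent element.

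Write $\mathrm{ev}_\xi:H^*(G,\mathcal O(\mathfrak g))\to H^*(G_\xi,k)$ for evaluation at $\xi$.

**Lemma 8.** *The map $\mathrm{ev}_\xi$ is surjective.*

*Proof.* We use Luna's fundamental lemma, proved in characteristic $p$ by Bardsley and Richardson [BR, §6]:

> Let $f:Z\to Z'$ be a $G$-morphism of smooth affine varieties that is étale at $z$. Suppose that $Gz$ and $Gf(z)$ are closed, and that $f$ maps the first isomorphically onto the second. Then there is an invariant function $h$ with $h(z)\neq0$ such that $Z_h/\!/G\to Z'/\!/G$ is étale and $Z_h\cong Z'\times_{Z'/\!/G}Z_h/\!/G$.

Put $L=G_\xi$ and $\mathfrak l=\mathrm{Lie}\,L$. Take $Z=G\times^L\mathfrak l$, a vector bundle over the affine variety $G/L$. Take $Z'=\mathfrak g$, the action map $f$, and $z=[1,\xi]$. Both orbits are closed copies of $G/L$. The map $f$ is étale at $z$ because $\mathfrak g=\mathfrak l\oplus[\mathfrak g,\xi]$.

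We have $Z_h=G\times^L\mathfrak l_h$. Flat base change and Shapiro's lemma give
$$H^*(G,\mathcal O(\mathfrak g))\otimes_{\mathcal O(\mathfrak g)^G}\mathcal O(Z_h)^G\cong H^*(G,\mathcal O(Z_h))\cong H^*(L,\mathcal O(\mathfrak l_h)).$$
Evaluation at $\xi$ maps the right side onto $H^*(L,k)$, since the constant functions split it. On the left side it sends $x\otimes u$ to $u(z)\,\mathrm{ev}_\xi(x)$. So $\mathrm{ev}_\xi$ is surjective. ∎

### 5.3. Detection on closed orbits

The next lemma is modelled on Quillen's detection of nilpotent classes in equivariant cohomology [Q2]. We use the theorem of Touzé and van der Kallen [TvdK]: if $A$ is a finitely generated commutative $G$-algebra, then $H^*(G,A)$ is a finitely generated algebra. In particular, each $H^j(G,A)$ is a finite module over the noetherian ring $A^G$.

Call $x$ *$\Phi$-nilpotent* if $\Phi^rx=0$ for some $r$.

**Lemma 9.** *Let $A$ be a finitely generated commutative $G$-algebra and $x\in H^j(G,A)$. Suppose that for every algebraically closed field $K\supset k$ and every closed orbit $O\subset\operatorname{Spec}A_K$, the image of $x$ in $H^j(G_K,\mathcal O(O))$ is zero. Then $x$ is $\Phi$-nilpotent.*

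*Proof.* If a class comes from $H^j(G,J)$ for a $G$-stable ideal $J$, then its image under $\Phi^r$ comes from $H^j(G,J^{p^r})$. In particular, $\Phi$-nilpotence can be checked modulo a nilpotent $G$-stable ideal.

The hypothesis passes to quotients of $A$. By noetherian induction, we may assume that $x$ is $\Phi$-nilpotent in $A/J$ for every nonzero $G$-stable ideal $J$. We may then assume that $A$ is reduced and nonzero. Put $R=A^G$ and $H=H^j(G,A)$.

*Step 1: a generic fiber.* Let $\mathfrak p$ be a minimal prime of $R$ and $K$ an algebraic closure of the field $R_{\mathfrak p}$. Put $A'=A\otimes_RK$, a quotient of $A_K$. By flat base change, $H^j(G_K,A')=H\otimes_RK$ and $(A')^{G_K}=K$. Invariants separate closed orbits, so $\operatorname{Spec}A'$ has a unique closed orbit $O$.

Let $J$ be the ideal of $O$ in $A'_{\rm red}$. Every orbit closure contains $O$, so the invariants of $A'_{\rm red}$ are constant and $J^{G_K}=0$. The Rees algebra $\bigoplus_{n\geq 0}J^n$ therefore has invariant ring $K$. By [TvdK], $\bigoplus_nH^j(G_K,J^n)$ is finite-dimensional. Hence $H^j(G_K,J^n)=0$ for large $n$.

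By hypothesis, the image of $x$ in $H^j(G_K,A'_{\rm red})$ comes from $H^j(G_K,J)$. It is thus $\Phi$-nilpotent, and so is the image of $x$ in $H\otimes_RK$. Hence some $\Phi^rx$ is killed by an element $f\in R\setminus\mathfrak p$.

*Step 2: conclusion.* By induction, $x$ is $\Phi$-nilpotent in $A/fA$. After replacing $x$ by an iterate, we may assume that $x$ is $f$-power torsion and comes from $H^j(G,fA)$.

Then $\Phi^rx$ is $f$-power torsion and comes from $H^j(G,f^{p^r}A)$. Since $A$ is reduced, multiplication by $f^{p^r-1}$ is an isomorphism $fA\to f^{p^r}A$. Thus $\Phi^rx\in f^{p^r-1}H$.

The $f$-power torsion of the noetherian module $H$ is killed by a fixed $f^N$. So it meets $f^NH$ only in zero. Therefore $\Phi^rx=0$ for large $r$. ∎

**Lemma 10.** *If $x\in H^j(G,\mathcal O(\mathfrak g))$ and $\mathrm{ev}_\xi(x)=0$ for all $\xi\in\mathfrak t$, then $x$ is $\Phi$-nilpotent.*

*Proof.* We check the hypothesis of Lemma 9. Every element of $\mathfrak g_K$ is conjugate into the Lie algebra of a Borel subgroup containing $T$ [B, 14.25]. A suitable regular cocharacter contracts that Lie algebra onto $\mathfrak t_K$. So every closed orbit contains some $\eta\in\mathfrak t_K$. The restriction of $x$ to this orbit is $\mathrm{ev}_\eta(x)\in H^j(G_\eta,K)$.

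Let $\mathfrak z\subset\mathfrak t$ be the subspace defined by those conditions $d\alpha(\xi)=0$ and $w\xi=\xi$ that $\eta$ satisfies. Each remaining condition fails at $\eta\in\mathfrak z_K$, so it defines a proper subspace of $\mathfrak z$. On the dense open complement of these subspaces, $G_\xi$ is a fixed group $L$, and $L_K=G_\eta$. By density, $L$ acts trivially on $\mathfrak z$.

The restriction of $x$ to
$$H^j(L,\mathcal O(\mathfrak z))=H^j(L,k)\otimes\mathcal O(\mathfrak z)$$
vanishes at a dense set of points, so it is zero. Evaluating at $\eta$ gives $\mathrm{ev}_\eta(x)=0$. ∎

### 5.4. Proofs of Theorems C and B

*Proof of Theorem C.* Under (1), $e_\xi$ is $\mathrm{ev}_\xi$, which is surjective by Lemma 8. It is induced by pullback to $BG_\xi$ and a map of sheaves of algebras. So it commutes with products and Steenrod operations, as does inflation from $\pi_\xi$. The operations on $H^*(\pi_\xi,\mathbb F_p)$ are the topological ones [Sc, Theorem 1.5(a)]. Together with Proposition 7, this proves part (1).

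For part (2), let $x\in H^j(G,S^a\mathfrak g^*)$ be the image of $y$. By Proposition 7, the image of $y_r$ in $\mathrm{gr}_F^{p^ra}$ is $\Phi^rx$.

If $e_\xi(y)\ne0$, then $e_\xi(y_r)=\Phi^re_\xi(y)$. This is nonzero, because $\Phi$ acts on $H^j(\pi_\xi,\mathbb F_p)\otimes k$ as $1\otimes\mathrm{Fr}$.

Conversely, suppose all $e_\xi(y)$ vanish. By Lemma 10, $\Phi^rx=0$ for some $r$. Then $y_r\in F^{p^ra+1}H^*_{\rm dR}$, so $y_{r+1}=P^{p^ra}y_r=0$ by Theorem A(1). ∎

*Proof of Theorem B.* Now $k$ is arbitrary.

(1)⇒(3). Over $\bar k$, Steinberg's theorem gives $\xi$ with $\pi_\xi\ne1$. A nontrivial finite $p$-group has nonzero mod $p$ cohomology in every degree. By Theorem C, for each $j\geq 1$ there are $a$ and $y\in F^aH^{2a+j}_{\rm dR}(BG_{\bar k}/\bar k)$ with all $y_r\ne0$.

The Čech complex of $\operatorname{Spec}k\to BG$ shows that filtered de Rham cohomology commutes with extension of the field. So $y$ is a finite sum $\sum_l\lambda_ly^{(l)}$, with $\lambda_l\in\bar k$ and $y^{(l)}\in F^aH^{2a+j}_{\rm dR}(BG/k)$. The operations are additive, and the Cartan formula makes them Frobenius-semilinear. Hence
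$$y_r=\sum_l\lambda_l^{p^r}y^{(l)}_r.$$
If each sequence $y^{(l)}_r$ were eventually zero, then $y_r$ would be too. So some $y^{(l)}$ satisfies (3).

(3)⇒(2). Take $j=1$. Then $P^ay\ne0$ for a class $y$ of degree $2a+1$. Its degree $2pa+1$ differs from that of $y^p$, so the operations are nontrivial.

(2)⇒(1). This is Scavia's direction, for which we now have a short proof. If $p$ is not a torsion prime, then $H^b(BG,\Omega^a)=0$ for $b\ne a$ [T, Theorem 0.1 and Corollary 2.2]. The operations are then trivial by Corollary 1(3). ∎
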